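# From the Positronium Molecule to Nambu's Exotics Puzzle: One-Gluon Exchange Does Not Bind the Equal-Mass Tetraquark

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nambu's color force is credited with explaining why mesons and baryons are bound while larger quark systems fall apart. For two quarks and two antiquarks of equal mass, this has rested on restricted color wave functions, on large-$N$ arguments, or on searches that found nothing. We derive it for the color-Coulomb force from one number of atomic physics. If the ground-state energy of the positronium molecule is at least $-0.5162$ hartree, the four-quark system has no bound state at or below the two-meson threshold, for three or more colors. The published value of that energy is $-0.516003790415(88)$. The proof is analytic and includes full color mixing and all spatial excitations.

## 1. The role of bounds, upper and lower

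One good trial function proves that a system is bound. An unsuccessful search does not prove that it is unbound, because a very shallow state can escape it. That conclusion needs a lower bound which reaches the threshold exactly.

Lipkin's history of the passage from the Sakata model to QCD [1] culminates in Nambu's color force [2] and its explanation of the absence of exotic bound states [3]. We examine this explanation as a dynamical problem for quarks 1, 2 and antiquarks 3, 4 in an SU($N$) color singlet:

$$
\mathcal H=\sum_{i=1}^4\frac{p_i^2}{2m}+\alpha_s\sum_{i<j}\frac{F_i\cdot F_j}{r_{ij}} . \tag{1.1}
$$

The $F_i$ are the color generators, and the center-of-mass motion is removed. This is the leading-order Hamiltonian of QCD for heavy quarks. The two-meson threshold is $E_{\rm th}=-m(C_F\alpha_s)^2/2$, where $C_F=(N^2-1)/2N$.

We use one outside input.

**(P)** The ground-state energy of the Coulomb Hamiltonian of $e^+e^+e^-e^-$ is at least $-0.5162$ hartree.

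The ground state is nodeless, so (P) bounds the Hamiltonian on spatial functions of every permutation symmetry.

**Theorem.** *Assume (P) and let $N\ge3$. Every nonzero color-singlet state $\Psi$ of finite kinetic energy satisfies*

$$
\langle\Psi,(\mathcal H-E_{\rm th})\Psi\rangle>0 .
$$

*The spectrum begins exactly at $E_{\rm th}$, and $E_{\rm th}$ is not an eigenvalue.*

Puchalski and Czarnecki [4] give the energy in (P) as $-0.516003790415(88)$; see also [5]. The allowance in (P) exceeds a million times their uncertainty. Their number is a converged variational value rather than a certified lower bound, so we keep (P) as a hypothesis. All other numbers below are chosen constants or roundings of elementary expressions.

## 2. From Nambu's color force to the positronium molecule

### 2.1 Models and calculations

The saturation argument of Nambu and Lipkin [2,3] rests on color algebra. It cannot be the whole story, since sufficiently unequal masses do give bound tetraquarks [6].

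For equal masses, Richard, Valcarce and Vijande compared the tetraquark with the positronium molecule and argued for instability when the color wave function is frozen [7]. They also obtained lower bounds from Hall–Post inequalities [8]. Allaman et al. argued against binding at large $N$ in the absence of a mass hierarchy [9].

For (1.1) with three colors and color mixing, the evidence is numerical. Czarnecki, Leng and Voloshin found binding only for an antiquark-to-quark mass ratio below about $0.152$, and noted the slow convergence near threshold [10]. The Monte Carlo calculations of Assi and Wagman found no evidence of equal-mass binding [11]. Recent accounts are [12,13].

These calculations give upper bounds, and at finite precision they leave room for a shallower state. The theorem needs only finite precision, in a different system whose ground state is well isolated.

### 2.2 Two mesons and quark exchange

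Choose units $m=1$ and $C_F\alpha_s=2$, so that $E_{\rm th}=-2$. Define Jacobi vectors by

$$
\mathbf r_{13},\mathbf r_{24}=\mathbf x\pm\mathbf z,\qquad
\mathbf r_{14},\mathbf r_{23}=\mathbf x\pm\mathbf y,\qquad
\mathbf r_{12},\mathbf r_{34}=\mathbf y\pm\mathbf z .
$$

Let $\mathbf k,\mathbf k',\mathbf K$ be conjugate to $\mathbf r_{13},\mathbf r_{24},\mathbf y$. Put

$$
a=r_{13}^{-1}+r_{24}^{-1},\qquad b=r_{14}^{-1}+r_{23}^{-1},\qquad c=r_{12}^{-1}+r_{34}^{-1},
$$

$$
\Omega=2+k^2+k'^2+K^2/2,\qquad H=\Omega-2a,\qquad U=2(c-b),\qquad W=H+U .
$$

The operator $H\ge0$ describes two free mesons, and $W$ describes the positronium molecule. Both are measured from threshold. One hartree is 4 of our units, so (P) says

$$
W+\delta\ge0,\qquad \delta=0.0648 . \tag{2.1}
$$

Let $\sigma$ exchange $\mathbf y$ and $\mathbf z$, and let $\tau$ exchange $\mathbf x$ and $\mathbf z$. Then $\sigma$ commutes with $W$, $\tau$ commutes with $H$, and $\tau U\tau=-U$. We write $A[f]=\langle f,Af\rangle$.

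The color singlets are spanned by $|{\rm I}\rangle=(13)(24)$ and $|{\rm II}\rangle=(14)(23)$, whose overlap is $1/N$. The potential has diagonal elements $-2a$ and $-2b$. Its off-diagonal element is $2(c-a-b)/N$, as follows from $\sum_iF_i=0$; compare [10]. Write

$$
\Psi=f|{\rm I}\rangle+(\sigma\tilde f)|{\rm II}\rangle,\qquad f_\pm=(f\pm\tilde f)/\sqrt2 .
$$

Then

$$
(\mathcal H-E_{\rm th})[\Psi]=\sum_\pm\Big(H[f_\pm]\pm\frac1N(W\sigma)[f_\pm]\Big).
$$

Taking $\tilde f=0$ shows that the threshold is approached. The theorem therefore follows from

$$
\mathcal Q(f):=3H[f]-|(W\sigma)[f]|>0\qquad(f\ne0). \tag{2.2}
$$

## 3. The crucial inequalities and their consequences

### 3.1 The inequality supplied by positronium

Let subscripts $e$ and $o$ denote the $\tau$-even and $\tau$-odd parts, and let $\lambda>0$. Applying (2.1) to $\lambda^{1/2}h_e-\lambda^{-1/2}h_o$ gives

$$
U[h]\le\lambda(H+\delta)[h_e]+\lambda^{-1}(H+\delta)[h_o].
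$$

Since $W+\delta$ is nonnegative and commutes with $\sigma$,

$$
|((W+\delta)\sigma)[h]|\le(W+\delta)[h]\le(1+\lambda)(H+\delta)[h_e]+(1+\lambda^{-1})(H+\delta)[h_o]. \tag{3.1}
$$

If $\delta$ were zero, this would prove (2.2). The difficulty comes from slow mesons, whose energy is comparable to $\delta$. We subtract that part of $f$, treat it explicitly, and apply (3.1) to the remainder.

Let $\varphi=e^{-r}/\sqrt\pi$ and

$$
e_{\mathbf K}=\varphi(r_{13})\varphi(r_{24})e^{i\mathbf K\cdot\mathbf y},\qquad \int_K=\int\frac{d^3K}{(2\pi)^3}.
$$

We call a state $u=\int_Ku(\mathbf K)e_{\mathbf K}$ *elastic*. Write $f=u+f_1$, where $f_1$ is orthogonal to all elastic states. Then $H[f_1]\ge\frac34\|f_1\|^2$. Define

$$
S(\mathbf K,\mathbf K')=\langle e_{\mathbf K},\sigma e_{\mathbf K'}\rangle,\qquad
M(\mathbf K,\mathbf K')=\langle e_{\mathbf K},W\sigma e_{\mathbf K'}\rangle .
$$

Put $T=K^2$ and $\eta=2T$, and let $(\cdot)_+$ denote the positive part. Set

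$$
L=\frac{(1-\eta)_+}{1+4\eta},\qquad s=1-L,\qquad \beta=\delta-\frac{(1-\eta)_+}{20}.
$$

We split $f=g+v+w$, where

$$
g=Lu,\qquad v=(s-\zeta)u,\qquad w=f_1+\zeta u .
$$

The function $\zeta(T)$ will be chosen below and vanishes for $T\le\frac12$. Hence $Wg-\delta v=Ug-\beta v$.

Expanding $(W\sigma)[f]$ and applying (3.1) to $h=v+w$ gives

$$
\begin{aligned}
|(W\sigma)[f]|\le{}&(1+\lambda)(H+\delta)[h_e]+(1+\lambda^{-1})(H+\delta)[h_o]+\delta\|w\|^2\\
&+\delta|S[v]|+|\langle g,M(g+2v)\rangle|+2|\langle Ug-\beta v,\sigma w\rangle| .
\end{aligned}\tag{3.2}
$$

### 3.2 Three estimates for hydrogenic mesons

The following lemmas do not use (P). They are proved in Section 5. Put

$$
\theta=0.21,\qquad D=\theta(2+k^2+k'^2)+T/4,\qquad \alpha=\int_K|g|,
$$

$$
E=0.65T-1.7\delta,\qquad \Lambda=E+\tfrac12(\tfrac{11}4-T)_+ .
$$

**Lemma 1.** *If $u'$ is elastic and supported in $T\ge\frac12$, and $f_1$ is orthogonal to the elastic states, then*

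$$
(1.3H-1.7\delta)[f_1]+\int_K\Lambda|u'|^2\ge(D+\delta)[f_1+u'] . \tag{3.3}
$$

*If $f_o$ is odd in both $\mathbf r_{13}$ and $\mathbf r_{24}$, then*

$$
(\tfrac47H-\tfrac{17}7\delta)[f_o]\ge(D+\delta)[f_o]. \tag{3.4}
$$

*Both inequalities are strict for nonzero states.*

**Lemma 2.** *There is an operator $G\ge\sigma D^{-1}\sigma$ such that*

$$
G[Ug]\le34\alpha^2,\qquad G[\beta v]\le1.49\|\beta v\|^2,\qquad
|\langle Ug,G\beta v\rangle|\le0.3\,\alpha\int_K|v| .
$$

**Lemma 3.** *The kernels $S$ and $M$ are even in each argument. On elastic states, $0\le\delta S\le0.143(H+\delta)$. With $t=K^2+K'^2$,*

$$
|M|+0.3\le
\begin{cases}
\Phi(t):=27.6-32.6t+17.5t^2,&0\le t\le1,\\
12.5,&1\le t\le13/4 .
\end{cases}
$$

### 3.3 The even sector

The functions even in each of $\mathbf x,\mathbf y,\mathbf z$ form a subspace invariant under $H$ and $W\sigma$. It suffices to prove (2.2) on this subspace and on its orthogonal complement separately.

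In the even sector, $f_o$ is odd in both $\mathbf r_{13}$ and $\mathbf r_{24}$. Choose $\lambda=0.7$, and take $\zeta=E/\Lambda$ for $T>\frac12$. Then $v=0$ for $T\ge\frac{11}4$.

The last term of (3.2) is at most $D[w]+G[Ug-\beta v]$. Since $D$ commutes with $\tau$, we may apply (3.3) to the $\tau$-even part of $w$ and (3.4) to its $\tau$-odd part. Lemmas 2 and 3 then give

$$
\begin{aligned}
\mathcal Q(f)\ge{}&\int_{T\le1/2}E_1|u|^2+\int_{1/2<T<11/4}E_2|v|^2\\
&-\int_K\int_{K'}(|M|+0.3)\,|g(\mathbf K)|\,\big(|g(\mathbf K')|+2|v(\mathbf K')|\big),
\end{aligned}\tag{3.5}
$$

where

$$
E_1=\tfrac32T-s^2\big[1.843(T/2+\delta)+1.49\beta^2\big],
$$

$$
E_2=E+\frac{2E^2}{11/4-T}-0.143(T/2+\delta)-1.49\delta^2 .
$$

Here we used $(E-\Lambda\zeta^2)|u|^2=E\Lambda|v|^2/(\Lambda-E)$.

The bracket in $E_1$ is convex in $T$. It is below $0.12$ at $T=0$ and below $0.6$ at $T=\frac12$, so it is at most $0.12(1+4\eta)$. Since $s=5\eta/(1+4\eta)$ in this range,

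$$
E_1\ge\frac{3T}{2(1+4\eta)} . \tag{3.6}
$$

For $\frac12\le T\le\frac{11}4$, multiplying out gives

$$
(\tfrac{11}4-T)E_2\ge0.2665T^2+1.43T-0.3214\ge1.23\,T^{3/2}.
$$

The last inequality holds because the difference is concave and is positive at both ends.

When $v$ has momentum in this range, Lemma 3 and the convexity of $\Phi^2$ give

$$
(|M|+0.3)^2\le156.25+180(1-T)_+ .
$$

Completing the square in $|v|$ therefore costs at most $\alpha^2$ times

$$
\frac1{4\pi^2(1.23)}\int_{1/2}^{11/4}\big[156.25+180(1-T)_+\big]\Big(\frac{11}{4T}-1\Big)dT
<\frac{381.0+73.2}{48.55}<9.4 .
$$

Including the term $34\alpha^2$ from Lemma 2, which is also to be subtracted from the right side of (3.5), we obtain

$$
\mathcal Q(f)\ge\int_{T\le1/2}\frac{3T|u|^2}{2(1+4\eta)}
-\iint_{T,T'\le1/2}\mathcal K\,|u(\mathbf K)|\,|u(\mathbf K')|, \tag{3.7}
$$

with the positive symmetric kernel

$$
\mathcal K=43.4\,LL'+\Phi\big(\tfrac12(\eta+\eta')\big)(1-ss').
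$$

We apply Schur's test with the function $\omega(\eta)/T$, where $\omega=1-\eta^2/5$. It is enough to show that

$$
(1+4\eta)\int_0^1\mathcal K\,\omega(\eta')\,d\sqrt{\eta'}<3\sqrt2\,\pi^2\omega(\eta),\qquad 0\le\eta\le1 . \tag{3.8}
$$

The required moments follow by polynomial division from $\int_0^1dx/(1+4x^2)=\frac12\arctan2$:

| $j$ | 0 | 1 | 2 |
|---|---|---|---|
| $\int_0^1\eta^j\omega\,d\sqrt\eta$ | $24/25$ | $32/105$ | $8/45$ |
| $\int_0^1\eta^jL\omega\,d\sqrt\eta$ | $0.438110$ | $0.054282$ | $0.018176$ |

Using $(1+4\eta)(1-ss')=1-\eta+5\eta L'$, the left side of (3.8) is at most

$$
41.33+2.14\eta-16.14\eta^2+5.39\eta^3 .
$$

The right side is at least $41.87-8.38\eta^2$. Their difference is at least $0.54-2.14\eta+2.37\eta^2$, which has negative discriminant. This proves (3.8).

Thus $\mathcal Q(f)>0$ unless $u=0$ for $T\le\frac12$. In that case $g=0$, and strict positivity follows from $E_2>0$ and the strictness in Lemma 1.

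### 3.4 The remaining sectors

On the orthogonal complement, $u$ is odd in $\mathbf K$, so the terms with $M$ and $S$ vanish. Choose $\lambda=1$ and $\zeta=0$. The gap $3/4$ and (3.3) give

$$
(H-3\delta)[f_1]\ge\tfrac23(1.3H-2.7\delta)[f_1]\ge\tfrac23D[f_1],
$$

strictly if $f_1\ne0$. The last term of (3.2) is at most

$$
\tfrac23D[f_1]+\tfrac32\big(\tfrac32G[Ug]+3G[\beta v]\big).
$$

Hence

$$
\mathcal Q(f)\ge\int_K\big[\tfrac32T-s^2(T+2\delta+6.71\beta^2)\big]|u|^2-76.5\,\alpha^2 .
$$

The square bracket is positive for $T\ge\frac12$. For $T\le\frac12$, convexity and the endpoint values give $T+2\delta+6.71\beta^2\le0.15(1+4\eta)$. The bracket is then at least $\frac32TL$. By Cauchy–Schwarz,

$$
\alpha^2\le\int_K\frac{2L}{3T}\int_K\tfrac32TL|u|^2\le0.0106\int_K\tfrac32TL|u|^2 .
$$

Since $76.5\times0.0106<1$, this completes the proof of (2.2) and of the theorem. ∎

## 4. The scope of the result

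The proof imposes no statistics, and (1.1) does not depend on spin. The theorem therefore covers distinguishable quarks of equal mass, and also every $J^{PC}$ channel of $cc\bar c\bar c$ and $bb\bar b\bar b$ in the color-Coulomb approximation. This includes the scalar channel with a color-sextet S-wave diquark. There quark exchange is attractive at low energy, as it is in the positronium molecule.

Without (P), the result is an unconditional implication. A bound equal-mass tetraquark of (1.1), however shallow, would force the binding energy of the positronium molecule above $0.0162$ hartree. The accepted value is $0.01600379$.

The theorem says nothing about resonances, spin forces or higher orders in $\alpha_s$. It also does not cover confining color-exchange potentials, whose long-range van der Waals forces raise separate problems [14].

## 5. Details of the three estimates

### 5.1 Excited mesons: proof of Lemma 1

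Work at fixed $\mathbf K$. The operator

$$
\mathfrak h=1.3(H-T/2)-\theta(2+k^2+k'^2)
$$

is a sum of two copies of $1.09(1+k^2)-2.6/r$. Each has levels $1.09-1.69/(1.09n^2)$. If $\psi$ is the ground state of $\mathfrak h$, it follows that

$$
\mathfrak h\ge0.2419-1.163\,|\psi\rangle\langle\psi| .
$$

The squared overlap of $\psi$ with $\varphi\varphi$ is

$$
\cos^2\vartheta=[1-(21/239)^2]^6=0.95456\ldots
$$

Since $H-T/2$ annihilates $u'$, the difference of the two sides of (3.3), at fixed $\mathbf K$, is at least

$$
\kappa\|f_1\|^2+(\Lambda+0.177-T/4)|u'|^2-1.163\big(|u'|\cos\vartheta+\|f_1\|\sin\vartheta\big)^2,
$$

where $\kappa=0.0669+0.4T$. We have $\kappa>0.0529>1.163\sin^2\vartheta$, which settles the case $u'=0$. In general the form is positive definite if

$$
\Lambda>\Lambda_0:=\frac{1.111\,\kappa}{\kappa-0.0529}-0.177+\frac T4 .
$$

The function $\Lambda_0$ is convex. At $T=\frac12$ we have $\Lambda_0<1.334<\Lambda$, and at $T=\frac{11}4$ we have $\Lambda_0<1.675<\Lambda$. Between these points $\Lambda$ is linear. Beyond them its slope is $0.65$, while that of $\Lambda_0$ is below $\frac14$. This proves (3.3).

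For (3.4), put $d=\frac47-\theta$. On odd functions the hydrogen spectrum gives

$$
d(1+k^2)-\frac{8}{7r}\ge d-\frac{4}{49d}>0.135 .
$$

The inequality follows because $0.27>\frac{24}7\delta$ and $\frac27T\ge\frac14T$. ∎

### 5.2 Coupling to excited mesons: proof of Lemma 2

The exchange $\sigma$ preserves $\Omega$ and replaces $\mathbf K$ by $\mathbf k-\mathbf k'$. Therefore

$$
\sigma D\sigma=\Omega\big[(1-\epsilon)\theta+\epsilon/2\big],\qquad
\epsilon=\frac{(\mathbf k-\mathbf k')^2}{2\Omega}\in[0,1].
$$

By convexity of the reciprocal we may take $G=\Omega^{-1}[(1-\epsilon)/\theta+2\epsilon]$. With $\mu=1/\theta-2$ and $\Sigma=k^2+k'^2$, write $G=G_0+G_1$, where

$$
G_0=\frac1{\theta\Omega}-\frac{\mu\Sigma}{2\Omega^2},\qquad
G_1=\frac{\mu\,\mathbf k\cdot\mathbf k'}{\Omega^2},\qquad |G_1|\le\frac\mu{16}.
$$

The Fourier representation of the Coulomb potential gives

$$
Ue_{\mathbf K}=\int_q\frac{8\pi}{q^2}\,\chi_{\mathbf q}(\mathbf r_{13})\chi_{\mathbf q}(\mathbf r_{24})\,e^{i(\mathbf K+\mathbf q)\cdot\mathbf y},\qquad
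\chi_{\mathbf q}=2\sin(\mathbf q\cdot\mathbf r/2)\,\varphi . \tag{5.1}
$$

With $\nu=(1+q^2/4)^{-1}$, we have $\|\chi_{\mathbf q}\|^2=2(1-\nu^2)\le q^2$.

**The second and third estimates.** The expectation of $(1+k^2)^{-1}$ in $\varphi$ is $5/8$. Hence that of $(2+\Sigma)^{-1}$ in $\varphi\varphi$ is at most $5/16$. Since $G\le1/(\theta\Omega)$ and $5/(16\theta)<1.49$, the second estimate follows.

The functions $\chi_{\mathbf q}$ are odd, so only $G_1$ connects $Ug$ with $\beta v$. By (5.1), the internal norm of $Ug$ at any fixed relative momentum is at most $8\pi\alpha$. The third estimate follows from $|\beta|\le\delta$ and $8\pi\delta\mu/16<0.3$.

**The first estimate at $\mathbf K=0$.** By parity, only $G_0$ contributes to $G[Ue_{\mathbf K}]$. At $\mathbf K=0$ we have $\Omega=A+A'$, where $A=1+k^2+q^2/4$ and $A'$ is the same with $k'$. Thus

$$
G_0=\frac{1+1/(2\theta)}{\Omega}+\frac{\mu}{\nu\Omega^2}
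\le\frac{1+1/(2\theta)}4\Big(\frac1A+\frac1{A'}\Big)+\frac\mu{4\nu AA'} .
$$

Put $A_\pm=1+(\mathbf k\pm\mathbf q/2)^2$. Since $\hat\varphi=8\sqrt\pi(1+k^2)^{-2}$,

$$
\begin{aligned}
\langle\chi_{\mathbf q},A^{-1}\chi_{\mathbf q}\rangle
&=256\pi\int_k\big(A_-^{-4}A_+^{-1}-A_-^{-3}A_+^{-2}\big)\\
&=\int d^3r\,e^{i\mathbf q\cdot\mathbf r}\varphi^2\Big(\frac1r-\frac{2r}3\Big)
=\nu(1-\nu)\big(1+\tfrac43\nu\big).
\end{aligned}
$$

Now use $(1-\nu)/q^2=\nu/4$. For $n=2,3,4,5$, the integrals $\pi^{-1}\int_0^\infty\nu^ndq$ equal $\frac12,\frac38,\frac5{16},\frac{35}{128}$. We find

$$
\begin{aligned}
G[Ue_0]&\le8\Big(1+\frac1{2\theta}\Big)\int_0^\infty\nu^2(1-\nu^2)\big(1+\tfrac43\nu\big)dq
+2\mu\int_0^\infty\nu^2(1-\nu)\big(1+\tfrac43\nu\big)^2dq\\
&=\Big(1+\frac1{2\theta}\Big)\frac{31\pi}{12}+\mu\,\frac{13\pi}{18}<33.71 .
\end{aligned}
$$

**The first estimate for $K^2\le\frac12$.** Regard $G_0$ as a function of the relative momentum, and put $\rho=(2+\Sigma)/\Omega\le1$. Its Laplacian satisfies

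$$
\theta\nabla^2G_0=\Omega^{-2}\Big[1-4\rho+0.29\frac\Sigma\Omega(12\rho-6)\Big]
\le\frac{1-2\rho}{\Omega^2}\le\frac1{16\Omega}\le\frac{\theta G_0}{11}.
$$

The radial differential inequality then bounds the mean of $G_0$ over a sphere of radius $K$ by its central value times

$$
\frac{\sinh(K/\sqrt{11})}{K/\sqrt{11}}<1.008 .
$$

Since $G[Ue_{\mathbf K}]$ does not depend on the direction of $\mathbf K$, we may average over that direction. This gives $G[Ue_{\mathbf K}]<34$. The triangle inequality now gives $G[Ug]\le34\alpha^2$. ∎

### 5.3 The exchange kernel: proof of Lemma 3

Since $W=\frac12(H+\sigma H\sigma)+2c-a-b$,

$$
M=\tfrac t4S-B+C .
$$

Here $S,B,C$ are the integrals of $1$, $a+b$, $2c$, respectively, against

$$
\varphi(r_{13})\varphi(r_{23})\varphi(r_{14})\varphi(r_{24})\,e^{i\mathbf p\cdot\mathbf r_{12}+i\mathbf q\cdot\mathbf r_{34}},
$$

where $\mathbf p=(\mathbf K'-\mathbf K)/2$ and $\mathbf q=-(\mathbf K+\mathbf K')/2$. Thus $p^2+q^2=t/2$. The kernels are even because the weights are even in $\mathbf y$ and in $\mathbf z$.

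The overlap of two orbitals at distance $R$ is $O(R)=e^{-R}(1+R+R^2/3)$. With one factor $1/r$ inserted it is $e^{-R}(1+R)$. Integration over $R$ gives the values at $t=0$:

$$
S_0=33\pi/2,\qquad B_0=42\pi,\qquad C_0=100\pi/3 .
$$

So $M(0,0)=-26\pi/3$, the exciton exchange constant of Keldysh and Kozlov [15].

**The operator $S$.** In momentum space,

$$
S=\int_k\hat\varphi(\mathbf k+\tfrac12\mathbf K)\hat\varphi(\mathbf k-\tfrac12\mathbf K)\,
\hat\varphi(\mathbf k+\tfrac12\mathbf K')\hat\varphi(\mathbf k-\tfrac12\mathbf K'). \tag{5.2}
$$

This is a Gram kernel, so $S\ge0$. Its diagonal is the Fourier transform of $O^2$. Since $\sqrt{2\delta}=0.36$,

$$
\operatorname{Tr}\,(H+\delta)^{-1/2}S(H+\delta)^{-1/2}=2\int_0^\infty R\,O(R)^2e^{-0.36R}dR<2.205 .
$$

Hence $\delta S\le0.143(H+\delta)$.

**Gaussian representation.** Write each orbital as

$$
\varphi(r)\propto\int_0^\infty d\ell\,\ell e^{-\ell}(4\pi\ell)^{-3/2}e^{-r^2/4\ell}.
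$$

For $\varphi/r$, the factor $\ell$ is omitted. Let $\ell$ now be the sum of the four parameters, and put

$$
\rho=\frac{\ell_{13}+\ell_{23}}\ell,\qquad \gamma_j=\frac{\ell_{1j}}{\ell_{1j}+\ell_{2j}},\qquad \gamma=\gamma_4-\gamma_3 .
$$

At fixed parameters, $\mathbf r_{12}$ has weight $\exp[-r_{12}^2/(4\ell\rho(1-\rho))]$. The vector $\mathbf r_{34}-\gamma\mathbf r_{12}$ is an independent Gaussian with characteristic function $e^{-\ell Jq^2}$, where

$$
J=\rho\gamma_3(1-\gamma_3)+(1-\rho)\gamma_4(1-\gamma_4).
$$

The factor $1/r_{12}$ is handled by

$$
\int\frac{d^3r}r\,e^{-r^2/4h+i\mathbf p\cdot\mathbf r}=8\pi h\int_0^1e^{-hp^2(1-x^2)}dx .
$$

After integration over $\ell$, each kernel divided by its value at zero is an average $\langle(1+\Xi)^{-n}\rangle$, with

$$
\Xi=P|\mathbf p+\gamma\mathbf q|^2+Jq^2,\qquad P=\xi\rho(1-\rho).
$$

The variables $\rho,\gamma_3,\gamma_4,\xi$ are independent, and $\gamma_4$ has the Beta(2,2) law. The table lists the other laws and the moments we need. In it, $P'=P\gamma^2+J$, and $x$ is uniform on $[0,1]$.

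| | $S$ | $B$ | $C$ |
|---|---|---|---|
| $n$ | $13/2$ | $11/2$ | $6$ |
| $\rho$ | Beta(4,4) | Beta(3,4) | Beta(7/2,7/2) |
| $\gamma_3$ | Beta(2,2) | uniform | Beta(2,2) |
| $\xi$ | $1$ | $1$ | $1-x^2$ |
| $\langle P\rangle$ | $2/9$ | $3/14$ | $7/48$ |
| $\langle P'\rangle$ | $2/9$ | $3/14$ | $103/480$ |
| $\langle P^2\rangle$ | | $1/21$ | $21/800$ |
| $\langle P'^2\rangle$ | | $1/21$ | $<0.0473$ |
| $\langle2PP'+4P^2\gamma^2\rangle$ | | $37/315$ | $<0.0741$ |

For $B$, symmetry lets us attach the Coulomb factor to particle 3. For $C$, the term $1/r_{34}$ adds an average over $\mathbf p\leftrightarrow\mathbf q$.

Terms odd in $\gamma$ average to zero. Using $(\mathbf p\cdot\mathbf q)^2\le p^2q^2\le t^2/16$, we obtain

$$
\langle\Xi\rangle_S=\frac t9,\qquad
\langle\Xi\rangle_B=\frac{3t}{28},\qquad
\langle\Xi\rangle_C=\frac{173t}{1920},
$$

$$
\langle\Xi^2\rangle_B\le\frac t8\langle\Xi\rangle_B,\qquad
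\langle\Xi^2\rangle_C\le\frac{5t}{48}\langle\Xi\rangle_C .
$$

If $\langle\Xi^2\rangle\le d\langle\Xi\rangle$, then

$$
(1+\langle\Xi\rangle)^{-n}\le\langle(1+\Xi)^{-n}\rangle\le1-\frac{\langle\Xi\rangle}d\big[1-(1+d)^{-n}\big]. \tag{5.3}
$$

The first inequality is Jensen's. The second is Jensen's inequality for the convex decreasing function $[1-(1+\Xi)^{-n}]/\Xi$, with the measure weighted by $\Xi$.

**Lower bound on $M$.** By (5.3), $-M/\pi\le F_-(t)$, where

$$
F_-=6+36\Big(1+\frac t8\Big)^{-11/2}-\frac{100}3\Big(1+\frac{173t}{1920}\Big)^{-6}-\frac{33t}8\Big(1+\frac t9\Big)^{-13/2}.
$$

Bound the first power from above by its fourth-order Taylor polynomial. Bound the other two from below by their third-order polynomials. For $t\le1$ this gives

$$
\begin{aligned}
F_-&\le8.667-10.854t+7.351t^2-3.017t^3+1.226t^4\\
&\le8.667-10.406t+5.56t^2,
\end{aligned}
$$

where we used $t^4\le t^3$ and $t^3\ge t^2-t/4$. Thus $\pi F_-+0.3\le\Phi$.

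Now let $1\le t\le\frac{13}4$, and consider the magnitudes of the terms of $F_-$.

- The ratio of the second term to the third decreases, and is below $0.95$ at $t=1$.
- The third term exceeds 7.
- The fourth term has a single maximum and exceeds $1.8$ at both ends.

Hence $F_-<6-0.35-1.8=3.85$, and $\pi F_-+0.3<12.5$.

**Upper bound on $M$.** Inserting $a+b$ multiplies the integrand of (5.2) by $2+2k^2+t/4$. Therefore $B\ge(2+t/4)S$. By (5.3) and the weighted arithmetic–geometric mean inequality,

$$
B-\frac t4S\ge\frac B{1+t/8}\ge42\pi(1+0.11t)^{-13/2}.
$$

It follows that

$$
M/\pi\le F_+(t):=4.5+28.84(1+5t/48)^{-6}-42(1+0.11t)^{-13/2}.
$$

This function increases on $[0,\frac{13}4]$, because there

$$
\frac{(1+0.11t)^{15/2}}{(1+5t/48)^{7}}<1.3<\frac{30.03}{18.03}.
$$

Finally, $F_+(\frac{13}4)<3.8$, so $M+0.3<12.3$. This is below both $12.5$ and the minimum of $\Phi$. ∎
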